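\documentclass{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry,framed,color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.95,0.95,0.86}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathscr P}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\KP}{\mathbb K_{\mathscr P}}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\pa}{\partial}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\blacksquare$\par\vskip 6pt}

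\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Chebotarev problem in higher genus by convexity}\\
\bigskip
{\bf Abstract}
\end{center}
We give a short proof of Bertola's theorem that, on a compact Riemann surface, exactly one poly-continuum has minimal capacity among those with a prescribed connectivity pattern. Uniqueness follows from the parallelogram law for two Green's functions, in the spirit of Stahl, and from Janiszewski's theorem on the universal cover. No information on the shape of a minimizer is needed. The homotopy classes of the pattern have to be taken on the surface punctured at the pole of the Green's function. We show that on the closed surface existence persists, while uniqueness fails in every positive genus.

\tableofcontents

\section{Introduction}
Sets of minimal capacity govern the convergence of Pad\'e approximants: in Stahl's theory \cite{Stahl85,Stahl12} they are the branch cuts along which most of the poles line up. Their prototype is the following question of Chebotarev and P\'olya, settled by Gr\"otzsch and Lavrentieff (see \cite{OP} for an account).

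\begin{problem}
Among the plane continua passing through finitely many given points, determine the one of least logarithmic capacity.
\end{problem}

Motivated by Pad\'e approximation on algebraic curves \cite{BertolaPade}, Bertola \cite{Bertola} posed this problem on a compact Riemann surface $\CC$ with a marked point $\infty$. The given points are called {\it anchors}, and a {\it connectivity pattern} prescribes which anchors are to be joined, and in which homotopy classes. His main result, \cite[Theorem 4.3]{Bertola}, asserts the existence and uniqueness of the minimizer.

In that paper existence rests on Chirka's potential theory \cite{Chirka}. Uniqueness comes at the end of a longer chain. Schiffer variations with a special Cauchy kernel produce a quadratic differential, whose trajectories show that a minimizer consists of analytic arcs with the $S$-property. An extension of a theorem of Jenkins \cite{Jenkins} then compares such a set with its competitors. We know of no other proof in positive genus.

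\paragraph{Summary of results.}
We prove the following statement without any link of that chain. The precise version is Theorem \ref{main}.

\begin{shaded}
\noindent{\bf Theorem.} For every connectivity pattern of homotopy classes in $\CC\setminus\{\infty\}$, exactly one of the poly-continua carrying the pattern has minimal capacity.
\end{shaded}

The puncture is a necessary correction to the wording of \cite{Bertola}, where the classes are written as elements of $\pi_1(\CC,E)$, with $E$ the set of anchors. If homotopies may cross $\infty$, then {\it the uniqueness assertion is false}, as Example \ref{counter} shows. The puncture is also used tacitly in the proof of \cite[Corollary 6.4]{Bertola}: gradient lines entering the region between two homotopic paths need not leave it if that region contains $\infty$. In genus zero the two conventions agree.

The argument for uniqueness is easily described. Let $\K_0,\K_1$ be two competitors with Green's functions $G_0,G_1$, and let $D$ be the component of $\CC\setminus(\K_0\cup\K_1)$ containing $\infty$. Put
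\[
w=\tfrac12(G_0+G_1)\ \text{ in } D,\qquad w=\tfrac12|G_0-G_1|\ \text{ outside } D.
\]
The zero set of $w$ again carries the pattern, and the energy of $w$ is at most the mean of the energies of $G_0$ and $G_1$. For two minimizers equality must hold, which forces $G_0=G_1$.

The idea of interpolating between two competitors by sums and differences of their Green's functions is due to Stahl \cite{Stahl85,Stahl12}, who used it for domains of single-valuedness of an analytic germ on the sphere. A similar convexity is familiar for harmonic maps into trees \cite{GS}. Our contribution is a form of this idea that respects homotopy constraints in any genus. The key is the intersection property of Lemma \ref{intersection}, which lets the domain $D$ alone decide between the sum and the difference.

Section \ref{secsetup} contains the topology, and Section \ref{seccap} the Dirichlet principle. In Section \ref{secexist} we prove existence by Hausdorff compactness, following the scheme of Perevoznikova and Rakhmanov; see \cite{Rakhmanov,Chirka,Bertola}, and also \cite{Komlov}, where an error in Stahl's existence proof is pointed out. One application of the classical Courant--Lebesgue argument \cite{Courant} supplies both estimates that this scheme requires, so equilibrium measures and H\"older bounds are not needed. Section \ref{secmid} proves uniqueness. Section \ref{secclosed}, which is not part of the proof, treats homotopy classes on the closed surface. Throughout, only textbook facts are quoted without proof.

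\section{Setup: patterns and the sets that carry them}
\label{secsetup}
Let $\CC$ be a compact connected Riemann surface, let $\infty\in\CC$, and put $X=\CC\setminus\{\infty\}$. Fix a finite nonempty set of anchors $E\subset X$. A {\it class} is a homotopy class in $X$, with fixed endpoints, of paths that begin and end in $E$. It is {\it trivial} if it is the class of a constant path. A {\it pattern} is a finite list $\PP=(\gamma_1,\dots,\gamma_m)$ of nontrivial classes whose endpoints exhaust $E$.

A {\it continuum} is a compact connected set with more than one point. A {\it poly-continuum} is a nonempty finite union $\K\subset X$ of continua such that $\CC\setminus\K$ is connected. The last requirement is the standing assumption of ``polynomial convexity'' in \cite{Bertola}.

\begin{definition}
A compact set $Z\subset X$ {\bf carries} a class if every neighbourhood of $Z$ contains a representative of it. We write $\KP$ for the family of poly-continua that carry $\PP$, that is, all the classes of $\PP$. A member of $\KP$ is {\bf reduced} if each of its components carries some class of $\PP$.\hfill$\blacktriangle$
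\end{definition}

A set that carries a class contains its endpoints. Hence a reduced set has at most $m$ components, and each of them contains an anchor. Note also that
\begin{equation}
\label{small}
\text{an open disk in $X$ with at most one anchor contains no path of a nontrivial class.}
\end{equation}

A pattern of \cite{Bertola} gives a pattern in our sense by listing its nontrivial entries up to inversion. The family of \cite[Definition 2.2]{Bertola} is then $\KP$ with an additional bound, not less than $m$, on the number of components. Our minimizer will be reduced, so it is also the unique minimizer in that smaller family.

\begin{shaded}
\begin{lemma}
\label{prune}
If a compact set $Z\subset X$ carries $\PP$, there is a reduced $\K\in\KP$ with $\pa\K\subset Z$.
\end{lemma}
\end{shaded}
\Proof
Let $Y_i$ be the component of $Z$ containing the initial point of $\gamma_i$, and let $U\supset Y_i$ be open. A component of a compact Hausdorff space has a basis of neighbourhoods that are both open and closed. So $Z$ is covered by two disjoint open sets $V,V'$ with $Y_i\subset V\subset U$. A representative of $\gamma_i$ in $V\cup V'$ starts in $V$ and stays there. Thus $Y_i$ carries $\gamma_i$, and by \eqref{small} it is not a point.

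Put $Y=\bigcup_iY_i$, and let $\K$ be the union of $Y$ with the components of $\CC\setminus Y$ that do not contain $\infty$. Then $\K$ is compact, its complement is connected, and $\pa\K\subset Y\subset Z$. Every added component has a boundary point in $Y$, so every component of $\K$ contains some $Y_i$.
\QED

The next lemma is the only step of the proof that requires homotopies to avoid $\infty$. It rests on {\it Janiszewski's theorem} \cite[\S1.1]{Pommerenke}, which we state for open sets: if $V_0,V_1\subset S^2$ are open and $S^2\setminus(V_0\cup V_1)$ is connected, then two points joined by a path in $V_0$ and by a path in $V_1$ are joined by a path in $V_0\cap V_1$.

\begin{shaded}
\begin{lemma}
\label{intersection}
Let $F_0,F_1\subset X$ be compact sets such that $\CC\setminus(F_0\cup F_1)$ is connected. If both carry a class $\gamma$, then so does $F_0\cap F_1$.
\end{lemma}
\end{shaded}
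\Proof
Given a neighbourhood $U$ of $F_0\cap F_1$, choose open sets $U_j$ with $F_j\subset U_j\subset X$ and $U_0\cap U_1\subset U$. The compact set $\CC\setminus(U_0\cup U_1)$ lies in the domain $\CC\setminus(F_0\cup F_1)$, and hence in a compact path-connected subset $L$ of that domain. Replacing $U_j$ by $U_j\setminus L$, we arrange that $\CC\setminus(U_0\cup U_1)=L$. Note that $\infty\in L$.

Since $X$ is a noncompact surface, its universal cover is a plane. Let $\Pi:\R^2\to X$ be the covering map, and put $S^2=\R^2\cup\{*\}$ and $V_j=\Pi^{-1}(U_j)$. For $x\in\R^2\setminus(V_0\cup V_1)$, follow a path in $L$ from $\Pi(x)$ until it first reaches $\infty$. Its lift from $x$ avoids $V_0\cup V_1$. The lift tends to $*$, because its projection eventually leaves every compact subset of $X$. Therefore $S^2\setminus(V_0\cup V_1)$ is connected.

Representatives of $\gamma$ in $U_0$ and in $U_1$ lift to paths in $V_0$ and in $V_1$ with the same endpoints. By Janiszewski's theorem these endpoints are joined by a path in $V_0\cap V_1$. Its projection represents $\gamma$ and lies in $U$.
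\QED

\section{Capacity and the Dirichlet integral}
\label{seccap}
\subsection{Green's function}
Fix a local coordinate $z$ with $z(\infty)=0$ and write $\DD_r=\{|z|<r\}$. Let $\K$ be a poly-continuum. As no component of $\K$ is a point, the domain $\CC\setminus\K$ is regular for the Dirichlet problem. Its Green's function $G_\K$ with pole at $\infty$, extended by zero on $\K$, is therefore continuous and subharmonic on $X$. It is positive and harmonic on $X\setminus\K$, and $G_\K+\ln|z|$ extends harmonically across $\infty$. The {\it capacity} of $\K$ is defined by
\begin{equation}
G_\K=-\ln|z|-\ln\Cp(\K)+\mathcal O(|z|).
\end{equation}
We set $G_\K(\infty)=+\infty$. For $t>0$ the open set $\{G_\K>t\}$ is connected, since by the maximum principle each of its components contains $\infty$.

\subsection{The Dirichlet principle}
The area integrals $\int\nabla u\cdot\nabla v$ below are conformally invariant, and we omit the area element. Recall that the Sobolev space $W^{1,2}_{\rm loc}$ is closed under maxima and minima, and that two of its functions have the same gradient almost everywhere on the set where they agree \cite[\S7.4]{GT}.

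Suppose that a continuous $v\in W^{1,2}_{\rm loc}$ vanishes on the boundary of an open set $V$. The truncation
\begin{equation}
\label{trunc}
v_\epsilon=\mathbf 1_V\,\operatorname{sgn}(v)\,(|v|-\epsilon)^+
\end{equation}
vanishes near $\pa V$ and has gradient $\mathbf 1_{V\cap\{|v|>\epsilon\}}\nabla v$. Letting $\epsilon\to0$ shows that $\mathbf 1_Vv$ is continuous and belongs to $W^{1,2}_{\rm loc}$.

\begin{definition}
Let $\F$ be the set of continuous real functions $u\in W^{1,2}_{\rm loc}(X)$ for which $u+\ln|z|$ extends to a harmonic function near $\infty$. Writing $u=-\ln|z|-c(u)+\mathcal O(|z|)$, define the {\bf energy} of $u$ by
\begin{equation}
\label{defJ}
J(u)=2c(u)+\lim_{r\to0}\left(\frac1{2\pi}\int_{\CC\setminus\DD_r}|\nabla u|^2+\ln r\right).
\end{equation}
The limit exists because $|\nabla u|^2=|z|^{-2}+\mathcal O(|z|^{-1})$ near $\infty$.\hfill$\blacktriangle$
\end{definition}

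\begin{shaded}
\begin{lemma}
\label{dirichlet}
Let $\K$ be a poly-continuum and $G=G_\K$. Then $G\in\F$ and
\begin{equation}
\label{level}
\int_{\{G<t\}}|\nabla G|^2=2\pi t,\qquad t>0.
\end{equation}
Moreover, $\ln\Cp(\K)=J(G)\leq J(u)$ for every $u\in\F$ that vanishes on $\pa\K$.
\end{lemma}
\end{shaded}
\Proof
In $\Omega=\CC\setminus\K$ we have $-\Delta G=2\pi\delta_\infty$. By mollification,
\begin{equation}
\label{green}
\int\nabla G\cdot\nabla v=2\pi v(\infty)
\end{equation}
for every $v\in W^{1,2}(\CC)$ that has compact support in $\Omega$ and is Lipschitz near $\infty$. The choice $v=(\min(G,t)-\epsilon)^+$ gives $\int_{\{\epsilon<G<t\}}|\nabla G|^2=2\pi(t-\epsilon)$. Letting $\epsilon\to0$, we obtain $G\in\F$ and \eqref{level}.

For $t=-\ln r-c(G)$ and small $r$, the curve $G=t$ satisfies $|z|=r(1+\mathcal O(r))$. So \eqref{level} yields $\int_{\CC\setminus\DD_r}|\nabla G|^2=2\pi t+\mathcal O(r)$, whence $J(G)=c(G)=\ln\Cp(\K)$.

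Finally, $v=u-G$ vanishes on $\pa\Omega$ and is harmonic near $\infty$, with $v(\infty)=c(G)-c(u)$. Apply \eqref{green} to the truncations \eqref{trunc} with $V=\Omega$. Since $\nabla G=0$ almost everywhere on $\K$, dominated convergence gives \eqref{green} for $v$ itself. Expanding $|\nabla G+\nabla v|^2$ in \eqref{defJ}, we find
\[
J(u)-J(G)=-2v(\infty)+\frac1\pi\int\nabla G\cdot\nabla v+\frac1{2\pi}\int|\nabla v|^2=\frac1{2\pi}\int|\nabla v|^2\geq0.
\]
\QED

\section{Existence of a set of minimal capacity}
\label{secexist}
The following estimate controls a minimizing sequence both near $\infty$ and away from it.

\begin{shaded}
\begin{lemma}
\label{annulus}
Let $\K$ be a poly-continuum, $t>0$, and $\{|\zeta|<R\}$ a coordinate disk in $\CC$. If $0<r<R$ and every circle $|\zeta|=s$ with $r<s<R$ meets both $\K$ and $\{G_\K>t\}$, then
\[
t\,\ln(R/r)\leq4\pi^2.
\]
\end{lemma}
\end{shaded}
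\Proof
Each of these circles contains an arc in $\{0<G_\K<t\}$ along which $G_\K$ passes from $0$ to $t$. By the Cauchy--Schwarz inequality,
\[
\frac{t^2}{2\pi s}\leq\int_{\{|\zeta|=s,\ 0<G_\K<t\}}|\nabla G_\K|^2\,|{\rm d}\zeta|.
\]
Integrate over $r<s<R$ and use \eqref{level}.
\QED

\begin{shaded}
\begin{theorem}
\label{main}
For every pattern $\PP$ there is exactly one set $\K_\PP\in\KP$ of minimal capacity. This set is reduced.
\end{theorem}
\end{shaded}
\Proof
Here we construct a reduced minimizer; uniqueness is Corollary \ref{unique} below.

Lemma \ref{prune}, applied to a union of representatives of the $\gamma_i$, shows that $\KP$ is not empty. Let $\K_n\in\KP$ be a minimizing sequence and $G_n=G_{\K_n}$. We may take the $\K_n$ reduced. Indeed, replacing $\K_n$ by the set that Lemma \ref{prune} associates with it does not increase the capacity, by Lemma \ref{dirichlet} with $u=G_n$.

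\medskip\noindent{\it The sets $\K_n$ stay away from $\infty$.}
Fix a coordinate disk $\DD_{r_0}$ without anchors, and suppose that $\K_n$ has a point with $|z|=r<r_0/2$. The component of $\K_n$ through this point contains an anchor, so it meets all the circles $|z|=s$ with $r<s<2r$. The same holds for the connected set $\{G_n>t\}\ni\infty$ whenever $0<t<\max_{|z|=2r}G_n$. By Lemma \ref{annulus} this maximum is at most $4\pi^2/\ln2$. The maximum principle for the subharmonic function $G_n+\ln|z|$ in $\DD_{2r}$ now gives
\[
-\ln\Cp(\K_n)\leq\frac{4\pi^2}{\ln2}+\ln(2r).
\]
Since the capacities are bounded above, $r$ is bounded below independently of $n$.

The nonempty compact subsets of $\CC$ form a compact space in the Hausdorff metric. After passing to a subsequence, therefore, $\K_n$ converges to a compact set $Z\subset X$. Any open neighbourhood of $Z$ contains $\K_n$ for large $n$, so $Z$ carries $\PP$.

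\medskip\noindent{\it The numbers $\epsilon_n=\max_ZG_n$ tend to zero.}
Otherwise, along a subsequence, there are $t>0$ and points $p_n\to p\in Z$ with $G_n(p_n)>t$. Choose $q_n\in\K_n$ with $q_n\to p$, and a coordinate disk $\{|\zeta|<1\}\subset X$ centred at $p$ with at most one anchor. The component of $\K_n$ through $q_n$ is not contained in this disk, by \eqref{small}. Neither is the connected set $\{G_n>t\}$, which contains $p_n$ and $\infty$. Thus, for any $r\in(0,1)$ and all large $n$, both sets meet every circle $|\zeta|=s$ with $r<s<1$. For small $r$ this contradicts Lemma \ref{annulus}.

\medskip\noindent{\it The limit gives a minimizer.}
Take a reduced $\K\in\KP$ with $\pa\K\subset Z$, by Lemma \ref{prune}. The function $G_n-G_\K$ is subharmonic in $\CC\setminus\K$, including at $\infty$, and is at most $\epsilon_n$ on $\pa\K$. Its value at $\infty$ therefore satisfies
\[
\ln\Cp(\K)-\ln\Cp(\K_n)\leq\epsilon_n.
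\]
Letting $n\to\infty$ shows that $\K$ has minimal capacity.
\QED

\section{The midpoint of two poly-continua}
\label{secmid}
We now show that the logarithm of the capacity has a convexity property on $\KP$.

\begin{shaded}
\begin{proposition}
\label{midpoint}
Let $\K_0,\K_1\in\KP$ have Green's functions $G_0,G_1$, and let $D$ be the component of $\CC\setminus(\K_0\cup\K_1)$ containing $\infty$. Then there is $\K\in\KP$ with
\begin{equation}
\label{convex}
\ln\Cp(\K)+\frac1{8\pi}\int_D|\nabla(G_0-G_1)|^2\leq\frac{\ln\Cp(\K_0)+\ln\Cp(\K_1)}2.
\end{equation}
\end{proposition}
\end{shaded}
\Proof
The compact sets
\[
F_0=\{p\notin D:\ G_0(p)\leq G_1(p)\},\qquad F_1=\{p\notin D:\ G_1(p)\leq G_0(p)\}
\]
contain $\K_0$ and $\K_1$ respectively, and the complement of their union is $D$. By Lemma \ref{intersection}, $F_0\cap F_1$ carries $\PP$. Lemma \ref{prune} then provides $\K\in\KP$ with $\pa\K\subset F_0\cap F_1$.

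Define on $X$
\[
w=\tfrac12|G_0-G_1|+\mathbf 1_D\min(G_0,G_1).
\]
The minimum vanishes on $\pa D\subset\K_0\cup\K_1$, so $w$ is continuous and in $W^{1,2}_{\rm loc}(X)$, by \eqref{trunc}. In $D$ we have $w=\frac12(G_0+G_1)$. Hence $w\in\F$ and $c(w)=\frac12(c(G_0)+c(G_1))$. Since $w=0$ on $F_0\cap F_1$, Lemma \ref{dirichlet} gives $\ln\Cp(\K)\leq J(w)$.

Almost everywhere, $|\nabla w|$ equals $\frac12|\nabla G_0+\nabla G_1|$ in $D$ and $\frac12|\nabla G_0-\nabla G_1|$ outside $D$. By the parallelogram law,
\[
|\nabla w|^2+\tfrac14\mathbf 1_D|\nabla(G_0-G_1)|^2\leq\tfrac12|\nabla G_0|^2+\tfrac12|\nabla G_1|^2.
\]
Integrating over $\CC\setminus\DD_r$ and using \eqref{defJ}, we get
\[
J(w)+\frac1{8\pi}\int_D|\nabla(G_0-G_1)|^2\leq\frac{J(G_0)+J(G_1)}2.
\]
As $J(G_j)=\ln\Cp(\K_j)$, this proves \eqref{convex}.
\QED

\begin{shaded}
\begin{corollary}
\label{unique}
Any two sets of minimal capacity in $\KP$ coincide.
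\end{corollary}
\end{shaded}
\Proof
If $\K_0$ and $\K_1$ are minimizers, the integral in \eqref{convex} vanishes. The harmonic function $G_0-G_1$ is then constant in $D$, and its value at $\infty$ is zero because the capacities agree. By continuity $G_0=G_1$ on $\pa D$. At each point of $\pa D$ one of the two functions vanishes, so both do, and $\pa D\subset\K_0\cap\K_1$. Thus $D$ is open and closed in each of the connected sets $\CC\setminus\K_j$, which gives $\K_0=\CC\setminus D=\K_1$.
\QED

The proof of Theorem \ref{main} is complete.

\section{Homotopy classes on the closed surface}
\label{secclosed}
Let now $\QQ$ be a pattern of nontrivial homotopy classes in $\CC$, and define $\mathbb K_\QQ$ as before; the sets themselves still avoid $\infty$. A {\it lift} of $\QQ$ is a pattern $\PP$ in $X$ whose classes become those of $\QQ$ under the inclusion $X\subset\CC$.

\begin{shaded}
\begin{proposition}
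\label{closed}
The capacity attains its minimum over $\mathbb K_\QQ$ at a reduced set. The minimizers are exactly the sets of least capacity among the $\K_\PP$, where $\PP$ runs over the lifts of $\QQ$.
\end{proposition}
\end{shaded}
\Proof
Every class has a representative in $X$. Statement \eqref{small}, Lemma \ref{prune} and the existence proof of Section \ref{secexist} then apply word for word. For the second assertion it suffices, by Theorem \ref{main}, to show that each $\K\in\mathbb K_\QQ$ carries a lift of $\QQ$.

By Poincar\'e--Lefschetz duality, $H_1(\CC\setminus\K)\cong\check H^1(\CC,\K)$. This group is finitely generated because $\check H^0(\K)$ and $H^1(\CC)$ are. Hence $\CC\setminus\K$ is homeomorphic to a closed surface with finitely many punctures. Small punctured disks about these punctures form, together with $\K$, a neighbourhood $N\subset X$ of $\K$. Radial retraction onto smaller punctured disks deforms $N$, within itself and fixing $\K$, into any given neighbourhood of $\K$. So if we choose in $N$ a representative of each class of $\QQ$, then $\K$ carries their classes in $X$.
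\QED

Uniqueness can thus fail only through a tie between different lifts. Such ties occur in every genus $g\geq1$, already with two anchors and one class.

\begin{example}\rm
\label{counter}
Let $\CC$ be the Schottky double of a compact plane region $A$ bounded by $g+1\geq2$ circles, and let $\tau$ be the anticonformal involution fixing $\pa A$. Place $\infty$ and two anchors $e_1,e_2$ on one boundary circle $\Gamma$. Let $\QQ$ consist of the class $\gamma$, in $\CC$, of the arc of $\Gamma$ that runs from $e_1$ to $e_2$ through $\infty$. For instance, one may take $\CC=\mathbb C/(\mathbb Z+i\mathbb Z)$, $\tau(z)=\bar z$, $\infty=0$, and the segment $[-\frac14,\frac14]$.

Here reduced sets are connected, so there is a connected minimizer $\K$. Suppose that it is the only one. Since $\tau$ preserves $\gamma$ and the capacity, $\tau(\K)=\K$. The folding map $f:\CC\to A$, equal to the identity on $A$ and to $\tau$ elsewhere, is continuous and fixes $\Gamma$ pointwise. It therefore sends representatives of $\gamma$ to representatives of $\gamma$, and $f(\K)=\K\cap A$ carries $\gamma$.

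Lemma \ref{prune} gives a connected $\K'\in\mathbb K_\QQ$ with $\pa\K'\subset\K\cap A$, and Lemma \ref{dirichlet} with $u=G_\K$ gives $\Cp(\K')\leq\Cp(\K)$. Hence $\K'=\K$, so $\pa\K\subset A$, and by symmetry $\pa\K\subset\pa A$. Each of the two components of $\CC\setminus\pa A$ then misses $\pa\K$. Each also has points near $\infty$, which lie outside $\K$, so it misses $\K$ altogether.

It follows that $\K$ is an arc of $\Gamma\setminus\{\infty\}$. Such an arc has a simply connected neighbourhood, so the arc of $\Gamma$ from $e_1$ to $e_2$ that avoids $\infty$ also represents $\gamma$. Then $\Gamma$ is contractible in $\CC$. This is impossible, since $\Gamma$ does not separate $\CC$. Hence there are at least two connected minimizers.\hfill$\blacktriangle$
\end{example}

\section{Conclusion}
The proof also measures how far a competitor is from being minimal. Taking one of the two sets in Proposition \ref{midpoint} to be $\K_\PP$, we obtain for every $\K\in\KP$
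\begin{equation}
\int_D|\nabla(G_\K-G_{\K_\PP})|^2\leq4\pi\ln\frac{\Cp(\K)}{\Cp(\K_\PP)},
\end{equation}
where $D$ is the component of $\CC\setminus(\K\cup\K_\PP)$ containing $\infty$.

We have not revisited the description of $\K_\PP$ by a quadratic differential, nor the interception criterion, in \cite[Sections 5 and 6]{Bertola}. They keep their interest for Pad\'e approximation, but existence and uniqueness do not depend on them.

\end{document}
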